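\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Sym}{{\rm Sym}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathfrak{B}}

\title[Pseudo-effective tangent sheaves]
{Pseudo-effective tangent sheaves and \\ bigness of anti-canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is an open problem whether a rationally connected manifold with pseudo-effective tangent bundle has a big anti-canonical divisor.
We reduce this problem to Mori fiber spaces in every dimension: when the tangent sheaf is pseudo-effective, bigness of the anti-canonical divisor lifts through each birational step of the minimal model program.
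We answer the problem affirmatively for surfaces, and for fibrations with big discriminant whose general fibers have big anti-canonical divisors.
For threefolds, only Mori fiber spaces of Picard number two or three remain.
The main tool is a lower bound for the determinant of a pseudo-effective vector bundle in terms of the divisors in its non-nef locus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mori \cite{Mor79} characterized projective space by the ampleness of its tangent bundle.
For a nef tangent bundle, Demailly--Peternell--Schneider \cite{DPS94} showed that a finite \'etale cover of the manifold is a smooth family of Fano manifolds over a torus.
Their theorem has two parts: the construction of the fibration, and the positivity of the anti-canonical divisor of its fibers.

The first part has been extended to weaker notions of positivity.
Hosono--Iwai--Matsumura \cite{HIM22} treated pseudo-effective tangent bundles, and Iwai \cite{Iwa22} treated almost nef regular foliations.
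In both cases one obtains a smooth morphism with rationally connected fibers.
Much less is known about these fibers.
By \cite[Corollary 1.3]{Iwa22}, an almost nef tangent bundle of a rationally connected manifold is generically ample.
However, even if the tangent bundle is pseudo-effective, the manifold need not be of Fano type or almost homogeneous \cite{MZ26b}.
The expected analogue of the second part is the following.

\begin{problem}[{\cite{Mat23}, \cite[Problem 1.3 (2)]{MZ26a}}]
\label{problem}
Let $X$ be a smooth rationally connected projective variety whose tangent bundle is pseudo-effective.
Is $-K_X$ big?
\end{problem}

Here pseudo-effectivity is meant in the strong sense of Definition \ref{def_psef}.
Matsumura \cite{Mat23} showed that it is preserved by the minimal model program (MMP).
The difficulty in applying this to Problem \ref{problem} is to go back along the MMP, since a blow-up can destroy the bigness of $-K_X$.
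Our first theorem removes this difficulty.

\begin{thm}[= Theorem \ref{lifting}]
\label{intro_lifting}
Let $X$ be a $\QQ$-factorial normal projective variety with pseudo-effective tangent sheaf.
Let $X \dashrightarrow X'$ be a composition of birational morphisms and isomorphisms in codimension one between $\QQ$-factorial normal projective varieties.
Then $-K_X$ is big if and only if $-K_{X'}$ is big.
\end{thm}

Thus Problem \ref{problem} has an affirmative answer if some MMP of $X$ ends with a Fano variety, or if $X$ has a birational morphism to a Fano or toric manifold.
In particular, it is settled in dimension two.

\begin{cor}[= Corollary \ref{surfaces}]
A smooth rational projective surface with pseudo-effective tangent bundle has a big anti-canonical divisor.
In particular, it is a Mori dream space.
\end{cor}

We next consider fibrations.
We write $D \preceq L$ if $L-\varepsilon D$ is pseudo-effective for some $\varepsilon>0$.
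The discriminant $\Delta_f$ of a fibration $f$ is the sum of the prime divisors of the base over whose generic points $f$ is not smooth.

\begin{thm}[= Theorem \ref{discriminant} and Corollary \ref{criterion}]
\label{intro_disc}
Let $f : X \to Y$ be a fibration between $\QQ$-factorial normal projective varieties with rationally connected general fiber $F$.
Assume that $T_X$ is pseudo-effective and that $f(X_{\rm sing})$ has codimension at least two.
Then
$$f^{*}\Delta_f \preceq -K_X .$$
In particular, $-K_X$ is big if $\Delta_f$ and $-K_F$ are big.
The condition on $-K_F$ is automatic if $\dim F \le 2$.
\end{thm}

For threefolds, these results leave only a short list of cases.

\begin{thm}[= Theorem \ref{threefolds}]
\label{intro_three}
Let $X$ be a smooth rationally connected projective threefold with pseudo-effective tangent bundle, and let $f : X' \to S$ be the Mori fiber space produced by any MMP of $X$.
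If $-K_X$ is not big, then one of the following holds.
\begin{enumerate}
\item $S \cong \PP^1$ and $X'$ is singular.
\item $S$ is a surface with $\rho(S) \le 2$ and $\Delta_f$ is not big.
\end{enumerate}
If moreover $X'$ is smooth, then it is a $\PP^1$-bundle over $\PP^2$ or over a Hirzebruch surface.
\end{thm}

We do not settle these remaining cases, so Problem \ref{problem} stays open in general, already in dimension three.

All the results above come from one statement on vector bundles.
It uses no singular hermitian metric and no abundance hypothesis.

\begin{thm}[= Theorem \ref{determinant}]
\label{intro_det}
Let $E$ be a pseudo-effective vector bundle on a smooth projective variety.
If a prime divisor $D$ lies in the image of the non-nef locus of $\OO_{\PP(E)}(1)$, then $D \preceq \det E$.
\end{thm}

The proof is a Wronskian-type count.
Its input is the description of non-nef loci by asymptotic multiplicities, due to Nakayama \cite{Nak04} and to Ein--Lazarsfeld--Musta\c{t}\u{a}--Nakamaye--Popa \cite{ELMNP06}.
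Theorem \ref{intro_lifting} follows by showing that the conormal directions of an exceptional divisor lie in the non-nef locus.
For Theorem \ref{intro_disc}, we localize the principle of \cite{DPS94} and \cite{DPS01} that a non-zero section of the dual of a nef or almost nef bundle has no zeros.

\section{Preliminaries}

We work over $\mathbb{C}$.
A \textit{fibration} is a surjective morphism with connected fibers and positive relative dimension between normal projective varieties.
We write $\Sym^{[m]}\mathcal{E}$ for the reflexive hull of $\Sym^{m}\mathcal{E}$.

\subsection{Pseudo-effective sheaves}

\begin{defn}[{\textit{cf.} \cite{Nak04}, \cite{Iwa22}}]
\label{def_psef}
Let $X$ be a normal projective variety and $A$ be an ample divisor.
A reflexive sheaf $\mathcal{E}$ on $X$ is \textit{pseudo-effective} if for every $a \in \mathbb{N}_{>0}$ there is $b \in \mathbb{N}_{>0}$ such that $\Sym^{[ab]}\mathcal{E} \otimes \OO_X(bA)$ is generically generated by global sections.
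\end{defn}

Any Weil divisor is bounded by a multiple of $A$, up to linear equivalence.
Hence it suffices to verify this condition with $A$ replaced by any one Weil divisor.
Quotients and exterior powers of pseudo-effective vector bundles are pseudo-effective \cite[Section 2.3]{Vie95}.
Taking determinants in the definition shows that $\det \mathcal{E}$ is pseudo-effective.

The next lemma is known (see \cite{HIM22} and \cite{Mat23}).
We include the argument.

\begin{lem}
\label{descent}
Let $X$ be a normal projective variety such that $T_X$ is pseudo-effective.
\begin{enumerate}
\item If $X \dashrightarrow X'$ is a birational map to a normal projective variety whose inverse contracts no divisor, then $T_{X'}$ is pseudo-effective.
\item If $f : X \to Y$ is a fibration, then $T_Y$ is pseudo-effective.
\item If moreover a very general fiber $F$ lies in $X_{\rm reg}$, then $T_F$ is pseudo-effective.
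\end{enumerate}
\end{lem}

\begin{proof}
(1). Outside a subset of codimension two, $X'$ is isomorphic to an open subset of $X$.
So the sections in Definition \ref{def_psef} extend to $X'$.

(2). Over $f^{-1}(Y_{\rm reg})$, the differential $T_X \to f^{*}T_Y$ is generically surjective.
Let $Z \subset X$ be a very general complete intersection such that $g = f|_Z$ is generically finite and surjective.
Choose an ample divisor $H$ on $Y$ such that $g^{*}H - A|_Z$ is linearly equivalent to an effective divisor and $g_{*}\OO_Z \otimes \OO_Y(H)$ is globally generated.

For every $a$ there is $b$ such that $g^{*}(\Sym^{ab}T_Y \otimes \OO_Y(bH))$ is generically generated by its sections over $g^{-1}(Y_{\rm reg})$.
Multiply these by the sections of $g^{*}\OO_Y(H)$ and take traces.
It follows that $\Sym^{[ab]}T_Y \otimes \OO_Y((b+1)H)$ is generically generated, which proves (2).

(3). The bundle $T_X|_F$ is pseudo-effective, and $T_X|_F/T_F$ is trivial of rank $\dim Y$.
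Hence $T_F$ is a quotient of $\wedge^{\dim Y+1}(T_X|_F)$.
\end{proof}

\subsection{Non-nef loci}

Let $E$ be a pseudo-effective vector bundle on a smooth projective variety $Z$.
Let $p : \PP(E) \to Z$ be the bundle of one-dimensional quotients and let $\xi$ be its tautological class.
A point of $\PP(E)$ is the class $[\theta]$ of a non-zero covector $\theta \in E_z^{\vee}$.
We regard a section $P$ of $\Sym^m E \otimes \OO_Z(A)$ as a homogeneous polynomial function on $E^{\vee}$ with values in $\OO_Z(A)$.

Fix an ample divisor $A$ on $Z$ such that $\xi + p^{*}A$ is ample.
The \textit{non-nef locus} of $\xi$ is
$$
\BB(E) := \mathbf{B}_{-}(\xi) = \bigcup_{a \in \mathbb{N}_{>0}} \mathbf{B}(a\xi + p^{*}A),
$$
where $\mathbf{B}$ denotes the stable base locus.
It is a countable union of closed subvarieties, none of which dominates $Z$.
Therefore, if $\BB(E)$ or $p(\BB(E))$ contains a dense Zariski open subset of an irreducible variety, it contains the whole variety.

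\begin{lem}[{\cite[Chapter V.1]{Nak04}, \cite[Theorem B]{ELMNP06}}]
\label{multiplicity}
Let $V \subset \BB(E)$ be an irreducible closed subvariety.
There is a constant $0<c \le 1$ with the following property.
For all $a \gg 0$ and all $b \in \mathbb{N}_{>0}$, every section of $b(a\xi+p^{*}A)$ has multiplicity at least $cab$ at every point of $V$.
\end{lem}

\begin{proof}
The cited results state that, for a big divisor $L$ on a smooth projective variety, $V \subset \mathbf{B}_{-}(L)$ if and only if the asymptotic multiplicity ${\rm ord}_V\|L\|$ is positive.
Set $H = \xi+p^{*}A$.
For small $t>0$, the class $\xi+tH$ is big and $V \subset \mathbf{B}_{-}(\xi+tH)$.
Moreover, ${\rm ord}_V\|\xi+tH\|$ does not decrease as $t$ decreases.
The lemma follows from $a\xi+p^{*}A = (a-1)\xi+H$.
\end{proof}

\subsection{Dominated divisors and negative divisors}

Let $X$ be a $\QQ$-factorial normal projective variety and $L$ be a pseudo-effective divisor.
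We say that $D$ is \textit{dominated} by $L$ if $D \preceq L$.
The classes dominated by $L$ form a convex cone which contains $L$.
If this cone contains a big class, then $L$ is big.

\begin{defn}
A prime divisor $D \subset X$ is \textit{negative} if a general point of $D$ lies on an irreducible curve $C \subset D$ with $D \cdot C<0$.
\end{defn}

\begin{lem}
\label{negative}
Let $f : X \to Y$ be a birational morphism or a fibration between $\QQ$-factorial normal projective varieties.
A prime divisor $D \subset X$ is negative in each of the following cases.
\begin{enumerate}
\item $f(D)$ has codimension at least two.
\item $f(D)$ is a divisor, and another prime divisor of $X$ also dominates $f(D)$.
\item $f(D)$ is a negative prime divisor of $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Cases (1) and (2) are the negativity lemma for degenerate divisors; see \cite[Lemma 3.6.2]{BCHM10} and \cite[Section 2]{Lai11}.

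In case (3), set $\Gamma = f(D)$ and take a general point $x \in D$.
There is a curve $C \subset \Gamma$ through $f(x)$ with $\Gamma \cdot C<0$.
Since $D \to \Gamma$ is flat at $x$, some irreducible curve $C' \subset D$ through $x$ dominates $C$.
This curve lies in no other component of $f^{*}\Gamma$.
Hence $f^{*}\Gamma \cdot C'<0$ implies $D \cdot C'<0$.
\end{proof}

\section{Non-nef loci and determinants}

In this section, $E$ is a pseudo-effective vector bundle of rank $r$ on a smooth projective variety $Z$.
We keep the notation of Section 2.2.

\begin{thm}
\label{determinant}
If a prime divisor $D \subset Z$ is contained in $p(\BB(E))$, then $D \preceq \det E$.
\end{thm}

\begin{proof}
There is an irreducible closed subvariety $V \subset \BB(E)$ with $p(V)=D$.
Let $c$ be the constant of Lemma \ref{multiplicity} for $V$.
We show that $\det E - c^{r}D$ is pseudo-effective.

Take $a \gg 0$.
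Choose $b$ such that $\Sym^{m}E \otimes \OO_Z(bA)$ is generically generated, where $m=ab$.
Set
$$
N = \binom{m+r-1}{r-1}, \qquad \mu = \lceil cm \rceil \le m .
$$
Let $P_1, \ldots, P_N$ be global sections which form a basis at a general point.
Their wedge product $W$ is a non-zero section of
$$
\binom{m+r-1}{r}\det E + NbA = \binom{m+r-1}{r}\Bigl(\det E + \frac{r}{a}A\Bigr).
$$

We estimate the multiplicity of $W$ at a point $z \in D$.
Choose $[\theta] \in V$ over $z$.
Take a local frame $e_1, \ldots, e_r$ of $E$ with $\theta(e_1)=1$ and $\theta(e_i)=0$ for $i \ge 2$, and trivialize $A$ near $z$.
Write
$$
P_j = \sum_{|I| \le m} P_{j,I}\, e_1^{m-|I|}e_2^{i_2}\cdots e_r^{i_r}, \qquad I=(i_2, \ldots, i_r).
$$
The ratios $e_2/e_1, \ldots, e_r/e_1$ are fiber coordinates of $\PP(E)$ centered at $[\theta]$.
Since $P_j$ has multiplicity at least $\mu$ at $[\theta]$, we get
$$
{\rm mult}_z P_{j,I} \ge \mu-|I| .
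$$
Locally $W$ is the determinant of the matrix $(P_{j,I})$.
Expanding this determinant gives
$$
{\rm mult}_z W \ge \sum_{|I|<\mu}(\mu-|I|) = \binom{\mu+r-1}{r} \ge c^{r}\binom{m+r-1}{r}.
$$
The last inequality follows from $\mu+i \ge c(m+i)$ for $i \ge 0$.

This estimate holds at every point of $D$.
Therefore $\det E + \frac{r}{a}A - c^{r}D$ is pseudo-effective, and we let $a \to \infty$.
\end{proof}

We will locate divisors in $p(\BB(E))$ with the help of the following lemma.

\begin{lem}
\label{propagation}
Let $C \subset \PP(E)$ be an irreducible curve.
If $\xi \cdot C<0$, or if $\xi \cdot C=0$ and $C$ meets $\BB(E)$, then $C \subset \BB(E)$.
\end{lem}

\begin{proof}
In the first case, $(a\xi+p^{*}A)\cdot C<0$ for $a \gg 0$.

In the second case, apply Lemma \ref{multiplicity} to a point of $C \cap \BB(E)$.
Suppose that $C \not\subset \BB(E)$.
Then for every $a \gg 0$ there is a section of some $b(a\xi+p^{*}A)$ which does not vanish identically on $C$.
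Counting its zeros on $C$ gives $cab \le b\,(p^{*}A \cdot C)$, which is false for large $a$.
\end{proof}

\section{Birational contractions}

\subsection{Negative divisors}

The next theorem is stated for arbitrary subsheaves of $T_X$, so it also applies to singular foliations.

\begin{thm}
\label{domination}
Let $X$ be a $\QQ$-factorial normal projective variety and $\mathcal{F} \subset T_X$ be a pseudo-effective reflexive subsheaf.
Let $D$ be a negative prime divisor such that the natural map $\mathcal{F} \to N_{D/X}$ is non-zero at the generic point of $D$.
Then $D \preceq \det \mathcal{F}$.

In particular, if $T_X$ is pseudo-effective, then $D \preceq -K_X$ for every negative prime divisor $D$.
\end{thm}

\begin{proof}
The proof is divided into two steps.

\smallskip
\noindent\textit{Step 1. We pass to a vector bundle.}

Let $U \subset X_{\rm reg}$ be the open set where $\mathcal{F}$ is locally free.
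Choose a projective resolution $\nu : Z \to X$ which is an isomorphism over $U$ and such that $\nu^{*}(\mathcal{F}^{\vee})/{\rm torsion}$ is locally free.
Let $E$ be the dual of this bundle.
Then $E|_U = \mathcal{F}|_U$ and $\nu_{*}\det E = \det \mathcal{F}$ as divisor classes.

By normality, a section of $\Sym^{[m]}\mathcal{F}$ takes regular values on local sections of $\mathcal{F}^{\vee}$.
It therefore defines a section of $\Sym^m E$.
Thus $E$ is pseudo-effective.
Since push-forward preserves pseudo-effectivity of divisors, Theorem \ref{determinant} gives the following.
\begin{quote}
$(*)$ If the general point of a prime divisor $D' \subset X$ lies in $p(\BB(E)) \cap U$, then $D' \preceq \det \mathcal{F}$.
\end{quote}

\noindent\textit{Step 2. The conormal directions of $D$ lie in $\BB(E)$.}

Choose $A$ on $Z$ as in Section 2.2, such that $A_X := \nu_{*}A$ is Cartier.
Let $x \in D \cap U$ be a general point.
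Let $\theta \in E_x^{\vee}$ be the restriction to $\mathcal{F}$ of a non-zero conormal vector of $D$.
By assumption, $\theta \neq 0$.
Take a curve $C \subset D$ through $x$ with $D \cdot C<0$, and fix $a$ such that
$$(aD+A_X)\cdot C<0 .$$

Suppose that $[\theta] \notin \BB(E)$.
Then there is a section $P$ of some $\Sym^{ab}E \otimes \OO_Z(bA)$ with $P(\theta) \neq 0$.
After replacing $P$ by a power, we may assume that $mD$ is Cartier, where $m=ab$.

Let $g$ be an equation of $mD$ on an open subset of $X$.
Then $P(dg/g)$ is a rational section of $\OO_X(bA_X)$.
It has a pole of order at most $m$ along $D$ and no other pole.
By normality, it is a regular local section of the line bundle $\OO_X(mD+bA_X)$.

If $g$ is multiplied by a unit, then $dg/g$ changes by a regular form.
So $P(dg/g)$ changes by a section with a pole of order at most $m-1$ along $D$.
The restrictions to $D$ therefore glue to a section
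$$
s \in H^0\bigl(D, \OO_X(mD+bA_X)|_D\bigr).
$$
In local trivializations, $s(x)$ is a non-zero multiple of $P(\theta)$.
Hence $s|_C \neq 0$, which contradicts $(mD+bA_X)\cdot C<0$.

Thus $[\theta] \in \BB(E)$, and we conclude by $(*)$.
\end{proof}

\subsection{Lifting of bigness}

\begin{thm}
\label{lifting}
Let $X$ be a $\QQ$-factorial normal projective variety with pseudo-effective tangent sheaf.
Let $X \dashrightarrow X'$ be a composition of birational morphisms and isomorphisms in codimension one between $\QQ$-factorial normal projective varieties.
Then $-K_X$ is big if and only if $-K_{X'}$ is big.
\end{thm}

\begin{proof}
By Lemma \ref{descent} (1), every variety in the sequence has a pseudo-effective tangent sheaf.
An isomorphism in codimension one does not change the anti-canonical ring.
So we may assume that the map is a birational morphism $\pi : X \to X'$.

If $-K_X$ is big, so is its push-forward $-K_{X'}$.
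Conversely, assume that $-K_{X'}$ is big, and write
$$
\pi^{*}(-K_{X'}) = -K_X + \sum a_iD_i
$$
with $\pi$-exceptional prime divisors $D_i$.
By Lemma \ref{negative} and Theorem \ref{domination}, each $D_i$ is dominated by $-K_X$.
Hence the big divisor $-K_X+\sum |a_i|D_i$ is dominated by $-K_X$, and $-K_X$ is big.
\end{proof}

\begin{cor}
\label{surfaces}
Let $S$ be a smooth rational projective surface with pseudo-effective tangent bundle.
Then $-K_S$ is big, and $S$ is a Mori dream space.
\end{cor}

\begin{proof}
There is a birational morphism from $S$ to $\PP^2$ or to a Hirzebruch surface.
These surfaces are toric, so their anti-canonical divisors are big.
Theorem \ref{lifting} gives the first assertion.
The second holds for every smooth rational surface with big anti-canonical divisor by \cite{TVV11}.
\end{proof}

\section{Fibrations}

\subsection{Discriminants}

In this subsection, $f : X \to Y$ is a fibration between $\QQ$-factorial normal projective varieties, with rationally connected general fiber $F$.
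We assume that $T_X$ is pseudo-effective and that $f(X_{\rm sing})$ has codimension at least two.

\begin{thm}
\label{discriminant}
Let $\Gamma \subset Y$ be a prime divisor which is negative or is a component of $\Delta_f$.
Then $f^{*}\Gamma \preceq -K_X$.
\end{thm}

\begin{proof}
We show that each component $D$ of $f^{*}\Gamma$ is dominated by $-K_X$.
By Lemma \ref{negative} and Theorem \ref{domination}, we may assume that $\Gamma \subset \Delta_f$ and that $D$ is the only prime divisor dominating $\Gamma$.
Let $E$ be the vector bundle attached to $\mathcal{F}=T_X$ in Step 1 of the proof of Theorem \ref{domination}.
By $(*)$, it is enough to show that $X_y \subset p(\BB(E))$ for a general point $y \in \Gamma$.

\smallskip
\noindent\textit{Step 1. We construct a covector field along $X_y$.}

There is a smooth open set $Y_0 \subset Y$, with complement of codimension at least two, over which $X$ is smooth and $f$ is flat.
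A general complete intersection curve $B$ of very ample divisors lies in $Y_0$ and meets $\Gamma$ transversally at general points.
(If $Y$ is a curve, take $B=Y$.)
By \cite{GHS03}, the fibration $f^{-1}(B) \to B$ has a section.
Hence $D$ has multiplicity one in $f^{*}\Gamma$.
It follows that, for general $y \in \Gamma$, the morphism $f$ is smooth at the general point of every component of $X_y$.

Since $\Gamma \subset \Delta_f$, the fiber $X_y$ also contains a critical point $x$ of $f$.
Choose a non-zero covector $\eta \in T_{Y,y}^{\vee}$ which annihilates the image of $df_x$, and set
$$
s := \eta \circ df \in H^0(X_y, \Omega_X^1|_{X_y}).
$$
Then $s(x)=0$, but $s$ does not vanish identically on any component $G$ of $X_y$.
Let $\widetilde{G} \subset \PP(E)$ be the closure of the set of points $[s(z)]$ with $z \in G$ and $s(z) \neq 0$.

\smallskip
\noindent\textit{Step 2. We show that $\widetilde{G} \subset \BB(E)$ for every component $G$.}

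Let $C \subset G$ be an irreducible curve on which $s$ is not identically zero.
Then $s$ lifts $C$ to a curve $\widetilde{C} \subset \widetilde{G}$.
The number of zeros of $s$ on the normalization of $C$ is $-\xi \cdot \widetilde{C}$.

Suppose first that $G$ contains a zero of $s$.
Join this zero to a general point of $G$ by an irreducible curve $C$.
Then $\xi \cdot \widetilde{C}<0$, so $\widetilde{C} \subset \BB(E)$ by Lemma \ref{propagation}.
Thus $\widetilde{G} \subset \BB(E)$.

Suppose next that $s$ has no zero on $G$, and that $G$ meets a component $G'$ with $\widetilde{G'} \subset \BB(E)$ at a point $z$.
Then $[s(z)] \in \widetilde{G} \cap \BB(E)$, and $\xi$ is trivial on $\widetilde{G}$.
Applying Lemma \ref{propagation} to the curves through $[s(z)]$ again gives $\widetilde{G} \subset \BB(E)$.

The fiber $X_y$ is connected and contains the zero $x$.
So these two arguments reach all its components.
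\end{proof}

\begin{cor}
\label{criterion}
Assume that $Y$ carries an effective big divisor $B$, each component of which is negative or contained in $\Delta_f$.
If $-K_F$ is big, or if $\dim F \le 2$, then $-K_X$ is big.
\end{cor}

\begin{proof}
If $\dim F=1$, then $F \cong \PP^1$.
If $\dim F = 2$, then $-K_F$ is big for very general $F$ by Lemma \ref{descent} (3) and Corollary \ref{surfaces}.
So in all cases $-K_X$ is big over $Y$, and $-K_X + tf^{*}B$ is big for $t \gg 0$.
This divisor is dominated by $-K_X$ by Theorem \ref{discriminant}.
\end{proof}

\begin{rem}
A terminal variety is smooth in codimension two.
Hence the assumption on $f(X_{\rm sing})$ holds for every terminal Mori fiber space of relative dimension one.
By Theorem \ref{lifting} and Corollary \ref{criterion}, Problem \ref{problem} has an affirmative answer, in any dimension, as soon as some MMP of $X$ ends with a conic bundle whose discriminant is big.
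\end{rem}

\subsection{Rationally connected threefolds}

\begin{thm}
\label{threefolds}
Let $X$ be a smooth rationally connected projective threefold with pseudo-effective tangent bundle, and let $f : X' \to S$ be the Mori fiber space produced by any MMP of $X$.
If $-K_X$ is not big, then one of the following holds.
\begin{enumerate}
\item $S \cong \PP^1$ and $X'$ is singular.
\item $S$ is a surface with $\rho(S) \le 2$ and $\Delta_f$ is not big.
\end{enumerate}
If moreover $X'$ is smooth, then it is a $\PP^1$-bundle over $\PP^2$ or over a Hirzebruch surface.
\end{thm}

\begin{proof}
The variety $X'$ is $\QQ$-factorial and terminal, so its singularities are isolated.
By Lemma \ref{descent} and Theorem \ref{lifting}, the sheaf $T_{X'}$ is pseudo-effective and $-K_{X'}$ is not big.
In particular, $S$ is not a point.

\smallskip
\noindent\textit{Case 1. $S$ is a curve.}

Then $S \cong \PP^1$.
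Suppose that $X'$ is smooth.
If $f$ had a singular fiber, then $\Delta_f$ would be ample, contrary to Corollary \ref{criterion}.
So $f$ is smooth, and its monodromy is trivial.
By the invariant cycle theorem, $H^2(X',\QQ) \to H^2(F,\QQ)$ is surjective.
Since $b_2(X')=\rho(X')=2$, we get $b_2(F)=1$.
Thus $X'$ is a $\PP^2$-bundle over $\PP^1$.
It is then toric and $-K_{X'}$ is big, a contradiction.
Hence (1) holds.

\smallskip
\noindent\textit{Case 2. $S$ is a surface.}

By \cite[Theorem 1.2.7]{MP08}, the rational surface $S$ has Du Val singularities.
Hence $K_S$ is not pseudo-effective.
The sheaf $T_S$ is pseudo-effective by Lemma \ref{descent}.
We make two observations.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item No effective big divisor on $S$ is supported on $\Delta_f$ and curves of negative self-intersection.
\item A fibration $S \to \PP^1$ with general fiber $\PP^1$ has no reducible fiber.
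\end{enumerate}

Statement (a) is Corollary \ref{criterion}.
For (b), let $G$ be a very general fiber of $X' \to \PP^1$.
It is a smooth rational surface contained in $X'_{\rm reg}$, so $-K_G$ is big by Lemma \ref{descent} (3) and Corollary \ref{surfaces}.
Thus $-K_{X'}+tG$ is big for $t \gg 0$.
The components of a reducible fiber of $S \to \PP^1$ would be negative.
Theorem \ref{discriminant}, applied to $f$, would then give $G \preceq -K_{X'}$, and $-K_{X'}$ would be big.

Suppose that $\rho(S) \ge 3$, and run an MMP $S = S_0 \to \cdots \to S_k$.
By (b), it cannot end with a fibration over $\PP^1$.
So $S_k$ is a del Pezzo surface of Picard number one.
The surface $S_{k-1}$ has Picard number two, and $-K_{S_{k-1}}$ is big by Theorem \ref{lifting}.
One extremal ray of $\overline{NE}(S_{k-1})$ is spanned by the curve $e$ contracted in $S_k$.
Let $R$ span the other ray.

If $R^2<0$, this ray is spanned by a curve $e'$.
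Then $e+e'$ is big, and its pull-back to $S$ is supported on curves of negative self-intersection.
This contradicts (a).
If $R^2 \ge 0$, then $R$ is nef, so $K_{S_{k-1}} \cdot R<0$.
The contraction of $R$ is a fibration $S_{k-1} \to \PP^1$ with general fiber $\PP^1$.
Since $\rho(S) \ge 3$, the induced fibration on $S$ has a reducible fiber, contrary to (b).
Therefore $\rho(S) \le 2$, and (2) follows from (a).

Finally, assume that $X'$ is smooth.
By \cite{Mor82}, $S$ is smooth and $f$ is a conic bundle whose discriminant is empty or a nodal curve.
So $S$ is $\PP^2$ or a Hirzebruch surface, and $-K_S$ is big.

Suppose that $\Delta_f \neq 0$.
The lines in the degenerate conics define a double cover of each component of $\Delta_f$, which is \'etale away from the nodes.
This cover is irreducible because $\rho(X'/S)=1$.
Hence a smooth rational component of $\Delta_f$ contains at least two nodes, and so $H^0(\Delta_f,\omega_{\Delta_f}) \neq 0$.
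Since $H^1(S,K_S)=0$, the linear system $|K_S+\Delta_f|$ is non-empty.
Thus $\Delta_f$ is big, contrary to (a).
Therefore $f$ is a $\PP^1$-bundle.
\end{proof}

\end{document}
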